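\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\textnormal{Exp}}
\newcommand{\FHC}{\mathcal{FHC}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf The indicator functions of frequently Birkhoff-universal functions of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all indicator functions, and thus all conjugate indicator diagrams, of frequently Birkhoff-universal functions of exponential type. If the diagram reaches into the open right half-plane, the criterion is the boundedness of a logarithmic integral, which holds for discs and fails for polygons. We also find all compact convex sets $K$ for which the translation operator is frequently hypercyclic on $\Exp(K)$, and the optimal growth on the real axis.
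\end{abstract}

\section{Introduction and main Results}

The \textbf{lower density} of $A\subset\N$ is $\liminf_{N\to\infty}\#(A\cap[1,N])/N$. A sequence of mappings $T_n:X\to Y$ into a topological space is \textbf{frequently universal} if there is an $x\in X$ for which $\{n:T_nx\in V\}$ has positive lower density whenever $V\subset Y$ is non-empty and open. If the $T_n$ are the powers of an operator $T$ on $X$, such an $x$ is a \textbf{frequently hypercyclic vector} in the sense of F. Bayart and S. Grivaux \cite{BG}. We write $\FHC(T,X)$ for the set of these vectors.

Our operator is the translation $T_1f=f(\cdot+1)$. The members of $\FHC(T_1,H(\C))$, where $H(\C)$ carries the topology of locally uniform convergence, are the \textbf{frequently Birkhoff-universal functions}. O. Blasco, A. Bonilla and K.-G. Grosse-Erdmann \cite{BBG} proved that they can have arbitrarily small positive exponential type, but not type zero.

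The growth of an entire function $f\not\equiv0$ of exponential type along rays is recorded by its \textbf{indicator function}
\[
h_f(\theta):=\limsup_{r\to\infty}\frac{\log|f(re^{i\theta})|}{r}.
\]
Throughout, $K\subset\C$ is non-empty, compact and convex, and $H_K(z):=\max_{p\in K}\re(pz)$. The \textbf{conjugate indicator diagram} $K(f)$ is the set $K$ with $h_f(\theta)=H_K(e^{i\theta})$. The functions with $K(f)\subset K$, together with $0$, form a Fr\'echet space $\Exp(K)$ with the norms
\[
\|f\|_{K,n}:=\sup_{z\in\C}|f(z)|\,e^{-H_K(z)-|z|/n},\qquad n\in\N.
\]
This space embeds continuously and densely into $H(\C)$, so its frequently hypercyclic vectors are frequently Birkhoff-universal.

H.-P. Beise \cite[Theorem 1]{B} showed that, for a line segment $K$, the set $\FHC(T_1,\Exp(K))$ is non-empty exactly if $K$ is a non-degenerate segment of $i\R$. It is in fact non-empty whenever $K$ contains such a segment \cite[Theorem 3]{B}. In the other direction, $\Exp(K)$ contains no frequently Birkhoff-universal function if $K$ is a point or a non-vertical segment, or if $K$ lies in the closed left half-plane and meets $i\R$ in one point \cite[Theorems 6 and 7]{B}. Beise and J. M\"uller \cite{BM} carried the existence result and the exclusion of points over to differential operators. They also proved that every $K$ meeting $i\R$ is the diagram of a function with dense $T_1$-orbit. Further obstructions in the left half-plane are given in \cite{B2}. These results leave open which sets are diagrams of frequently Birkhoff-universal functions, and in particular what happens in the right half-plane. We give the complete answer.

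For $h(\theta):=H_K(e^{i\theta})$, the distribution
\[
\mu_K:=h+h''
\]
is a non-negative $2\pi$-periodic measure on $\R$. It assigns to a short interval $J$ the length of that part of $\partial K$ which has an outer normal $e^{-i\theta}$ with $\theta\in J$. We write $\mu_K(\theta,\theta')$ for the mass of the \emph{open} interval between $\theta$ and $\theta'$, in either order, and consider the condition
\begin{equation}\tag{L}
\sup_{|\theta|\le\eta}\ \int_{-\eta}^{\eta}\log^+\frac{1}{\mu_K(\theta,\theta+t)}\,dt<\infty\qquad\text{for some }\eta>0.
\end{equation}

\begin{theorem}\label{main}
There is a frequently Birkhoff-universal function $f$ of exponential type with $K(f)=K$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $H_K(1)=0$, and $K$ contains two distinct points of $i\R$;
\item[(b)] $H_K(1)>0$, and $K$ satisfies {\rm(L)}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{examples}
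Condition {\rm(L)} forces $\mu_K$ to charge every open subinterval of $(-\eta,\eta)$. Hence it fails for polygons, and it implies that $K$ has interior points. It holds for discs, where $\mu_K$ is a multiple of Lebesgue measure. If $\mu_K$ has the density $\exp(-|\theta|^{-s})$ near $0$, with $s>0$, then {\rm(L)} holds exactly for $s<1$. Indeed, for small $\theta$ and $t$ we have $\mu_K(\theta,\theta+t)\ge\frac{|t|}2\exp(-|t/4|^{-s})$ and $\mu_K(0,t)\le|t|\exp(-|t|^{-s})$.
\end{remark}

The next theorem extends \cite[Theorem 1]{B} from segments to all compact convex sets, in both topologies.

\begin{theorem}\label{spaces}
\begin{enumerate}
\item[(1)] $\FHC(T_1,\Exp(K))\ne\emptyset$ if and only if $K$ contains two distinct points of $i\R$.
\item[(2)] $\FHC(T_1,H(\C))\cap\Exp(K)\neq\emptyset$ if and only if $K$ contains two distinct points of $i\R$ or has an interior point with positive real part.
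\end{enumerate}
\end{theorem}

\begin{remark}
So the diagram of a frequently Birkhoff-universal function need not meet the imaginary axis. In \cite[Remark 4]{B} it is asked whether $\Exp(K)$ can contain a function with dense $T_1$-orbit in $H(\C)$ when $K$ lies in the open right half-plane. By (2), it contains even a frequently Birkhoff-universal function as soon as $K$ has interior points.
\end{remark}

Finally, the bound $O(1+|x|^c)$, $c>1$, of \cite[Theorem 3]{B} can be replaced by any bound tending to infinity. This is optimal, since a function with dense orbit is unbounded on $\N$.

\begin{theorem}\label{real}
Suppose that $K$ contains two distinct points of $i\R$ and that $q:[0,\infty)\to[1,\infty)$ tends to infinity. Then some $f\in\FHC(T_1,\Exp(K))$ satisfies $|f(x)|=O(q(|x|))$ on $\R$.
\end{theorem}

Condition (L) is of the kind familiar from Levinson's $\log\log$ theorem \cite{Le}. Our construction follows the approach of V. S. Azarin \cite{Az}, in which irregular growth is first realised by a subharmonic function. See \cite{AP} for the related problem of prescribing the indicator together with the lower indicator.

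\section{Further Results and Proofs}

We use the criterion of Bonilla and Grosse-Erdmann \cite{BGE}, in the form recalled in \cite[Theorem 4]{B}. Series $\sum_nx_{n,l}$ converge unconditionally, uniformly in $l$, if $\sum_{n\in F}x_{n,l}\to0$ uniformly in $l$ as the minimum of the finite set $F$ tends to infinity.

\begin{theorem}[Frequent Universality Criterion]\label{crit}
Let $X,Y$ be Fr\'echet spaces, $Y$ separable, and let $L_l:X\to Y$, $l\in\N$, be continuous and linear. Let $Y_0\subset Y$ be dense and $S_l:Y_0\to X$, $l\ge0$. Suppose that, for each $y\in Y_0$,
\begin{enumerate}
\item[(1)] $\sum_{n=1}^lL_lS_{l-n}y$ and $\sum_{n=1}^\infty L_lS_{l+n}y$ converge unconditionally in $Y$, uniformly in $l$;
\item[(2)] $\sum_nS_ny$ converges unconditionally in $X$, and $L_lS_ly\to y$.
\end{enumerate}
Then $(L_l)$ is frequently universal.
\end{theorem}

It gives the following variant of \cite[Theorem 5]{B}, in which $q$ is no longer tied to the admissible times.

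\begin{theorem}\label{along}
Let $I=[ia,ib]\subset K$ with $a<b$, let $q$ be as in Theorem \ref{real}, and let $B\subset\N$ have positive lower density. Then there is a $g\in\Exp(I)$ with $|g(x)|=O(q(|x|))$ on $\R$ such that $\{n\in B:T_1^ng\in V\}$ has positive lower density for each non-empty open $V\subset\Exp(K)$.
\end{theorem}

The necessity parts of our results rest on two theorems. The first does not involve universality.

\begin{theorem}\label{necessary}
Let $f$ be of exponential type with $h_f(0)>0$. Suppose that $E:=\{x\ge0:|f(x)|\le1\}$ satisfies $\liminf_{r\to\infty}|E\cap[0,r]|/r>0$, where $|\cdot|$ is Lebesgue measure. Then $K(f)$ satisfies {\rm(L)}.
\end{theorem}

\begin{theorem}\label{onepoint}
Suppose that $K$ has at most one point on $i\R$.
\begin{enumerate}
\item[(1)] If $K\subset\{\re z\le0\}$, then $\FHC(T_1,H(\C))\cap\Exp(K)=\emptyset$.
\item[(2)] If $K\subset\{\re z\ge0\}$, then $\FHC(T_1,\Exp(K))=\emptyset$.
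\end{enumerate}
\end{theorem}

Part (1) is due to Beise \cite[Theorem 7 and Remark 4]{B}. It is included because our proof of (2) yields it as well.

We collect some notation and known facts. When $K$ is fixed, we write $H$, $h$, $\mu$ for $H_K$, $H_K(e^{i\,\cdot})$, $\mu_K$. For $\theta\in\R$, define $p_\theta\in\C$ by
\[
\re(p_\theta e^{i(\theta+t)})=h(\theta)\cos t+h'(\theta+)\sin t,
\]
and put $\varphi_\theta(t):=h(\theta+t)-\re(p_\theta e^{i(\theta+t)})$. Solving $h+h''=\mu$ gives
\[
\varphi_\theta(t)=\int\sin|\theta+t-s|\,d\mu(s),\qquad |t|\le\pi,
\]
where the integral is over $(\theta,\theta+t)$ for $t\geq0$ and over $(\theta+t,\theta]$ for $t<0$. Thus $\varphi_\theta\ge0$, which means $p_\theta\in K$. Moreover, $\varphi_\theta(t)$ and $\varphi_\theta(-t)$ are non-decreasing for $t\in[0,\pi/2]$, and
\begin{align}
\varphi_\theta(t)&\le t\,\mu(\theta,\theta+t)&&(0\le t\le\pi/2),\label{up}\\
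\varphi_\theta(t)&\ge\sin(|t|/2)\,\mu(\theta,\theta+t/2)&&(|t|\le\pi/2).\label{low}
\end{align}

Let $U\not\equiv-\infty$ be subharmonic on $\C$. We need two published results.

\emph{H\"ormander's theorem} \cite[Theorem 4.4.2]{Ho}. If $\int|\psi|^2e^{-2U}\,dA<\infty$, where $dA$ is area measure, then $\bar\partial u=\psi$ has a solution with $\int|u|^2e^{-2U}(1+|z|^2)^{-2}\,dA<\infty$.

\emph{Yulmukhametov's theorem} \cite{Yu}. If $U$ has finite order, there is an entire $G$ such that $|U(z)-\log|G(z)||=O(\log|z|)$ as $z\to\infty$ outside a union of discs whose radii have a finite sum.

\begin{proof}[Proof of Theorem \ref{along}]
Let $Y:=\Exp(K)$. Let $X$ be the Fr\'echet space of all $f\in\Exp(I)$ with $\sup_\R|f(x)|/q(|x|)<\infty$, this supremum being added to the norms. Let $Y_0$ consist of the entire $y$ with $|y(z)|\le C_y\,e^{H_I(z)}/(1+|z|^2)$.

Put $\alpha:=i(a+b)/2$. The functions $P(z)e^{\alpha z}$, with $P$ a polynomial, are dense in $Y$ \cite[proof of Theorem 2]{B}. For small $\varepsilon>0$, the function
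\[
P(z)e^{\alpha z}\Big(\frac{\sin\varepsilon z}{\varepsilon z}\Big)^{\deg P+2}
\]
lies in $Y_0$ and is dominated by $|P|e^{H_I}$. It tends to $P(z)e^{\alpha z}$ locally uniformly as $\varepsilon\to0$, and therefore in $Y$. So $Y_0$ is dense.

If $y\in Y_0$ and $F$ is a finite set of integers of modulus at least $N$, then
\[
\Big|\sum_{n\in F}y(z-n)\Big|\le C_y\,e^{H_I(z)}\sigma_N(\re z),\qquad\sigma_N(x):=\sum_{|n|\ge N}\frac1{1+(x-n)^2}.
\]
The $\sigma_N$ are uniformly bounded and tend to $0$ locally uniformly. The weights $e^{-|z|/m}$ and $1/q(|x|)$ are bounded and vanish at infinity. Hence these sums tend to $0$ in $X$, and so in $Y$, as $N\to\infty$, uniformly in $F$.

Write $B=\{k_1<k_2<\dots\}$, $k_0:=0$, $L_l:=T_1^{k_l}$ and $S_ly:=y(\cdot-k_l)$. Since $|k_l-k_{l\pm n}|\ge n$, Theorem \ref{crit} applies and gives a frequently universal $g\in X$. If a set of indices $l$ has positive lower density, then so has the set of the corresponding $k_l$, because $B$ has.
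\end{proof}

The first lemma transports a negative bound along a half-strip, through narrower and narrower channels.

\begin{lemma}\label{descent}
For $\eta,c,S>0$ there is an $L>0$ with the following property. Let $m:[0,\eta]\to[0,\infty)$ be non-decreasing and positive on $(0,\eta]$, with $m(0+)=0$ and $\int_0^\eta\log^+(1/m)\,dt>L$. Then there are $t^*\in(0,\eta)$ and $\kappa>0$ such that every $v$ which is subharmonic near $\{s+it:s\ge0,\ 0\le t\le\eta\}$ and satisfies
\[
v(s+it)\le t\,m(t),\qquad v(it)\le-c\qquad(s\ge0,\ 0\le t\le\eta)
\]
also satisfies $v(s+it^*)\le-\kappa$ for $0\le s\le S$.
\end{lemma}

\begin{proof}
Put $a_0:=\min\{1,c/\eta\}$, $t_0:=2\eta$ and $s_0:=0$. Let $t_{k+1}$ be the largest of the numbers $2^{-j}t_k$, $j\ge1$, at which $m\le a_k/\pi^2$, and set
\[
a_{k+1}:=m(t_{k+1}),\qquad s_{k+1}:=s_k+\frac{t_{k+1}}\pi\log\frac{a_k}{\pi a_{k+1}}.
\]
We claim that
\begin{equation}\label{ind}
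v(s+it)\le-a_kt\qquad(0\le s\le s_k,\ 0\le t\le t_k/2).
\end{equation}
This is clear for $k=0$. Assume it for $k$ and write $\tau:=t_{k+1}$. On the half-strip $s\ge s_k$, $0\le t\le\tau$, we have
\[
v(s+it)\le a_{k+1}t-\frac{a_k\tau}{\pi}\,e^{-\pi(s-s_k)/\tau}\sin\frac{\pi t}\tau
\]
by the Phragm\'en--Lindel\"of principle. Indeed, the inequality holds on the three sides, $v$ is bounded above, and the right side is bounded and harmonic. For $s_k\le s\le s_{k+1}$ and $t\le\tau/2$, we use $\sin(\pi t/\tau)\ge2t/\tau$ and find that the right side is at most $a_{k+1}t-2a_{k+1}t$. Since $a_{k+1}\le a_k$, this proves \eqref{ind} for $k+1$.

Let $y_k:=\log(1/a_k)$ and $y:=\log(1/m)$. Since $y_{k+1}-y_k\ge2\log\pi$, we have $t_{k+1}(y_{k+1}-y_k)\le2\pi(s_{k+1}-s_k)$. Also,
\[
y^+(t)\le y_0+\sum_{k\ge0}\min\{(y(t)-y_k)^+,\ y_{k+1}-y_k\}.
\]
The $k$-th term vanishes for $t\ge t_k$. For $2t_{k+1}\le t<t_k$ it is at most $2\log\pi$, by the maximality of $t_{k+1}$. For $t<2t_{k+1}$ it is at most $y_{k+1}-y_k$. As $\sum t_k\le4\eta$, integration gives
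\[
\int_0^\eta y^+\,dt\le\eta y_0+8\eta\log\pi+4\pi\sup_ks_k.
\]
Take $L:=\eta y_0+8\eta\log\pi+4\pi S$. Then $s_k>S$ for some $k\ge1$, and \eqref{ind} gives the assertion with $t^*:=t_k/2$ and $\kappa:=a_kt^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
Let $K:=K(f)$ and $\tau:=\max_{p\in K}|p|$, so that $H$ is $\tau$-Lipschitz. Fix $\delta\in(0,1/2)$ with $|E\cap[0,r]|\ge2\delta r$ for large $r$, and put
\[
\gamma:=\frac\delta9\log\frac54,\qquad\rho:=\frac{\gamma h(0)}{8\tau},\qquad\eta:=\frac\rho2,\qquad c:=\frac{\gamma h(0)}2,\qquad S:=\log\frac3\delta.
\]

We first find, at every large scale, a disc on which $f$ falls short of its indicator. For large $r$ we have $|E\cap[r,r/\delta]|\ge r$. Cover $[r,r/\delta]$ by adjacent intervals $[(1-\rho)x,(1+\rho)x]$ lying in $[r,3r/\delta]$. In one of them $E$ has relative measure at least $\delta/3$. Let $x\in[r,e^Sr]$ be its centre.

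In the variable $w=(z-x)/(2\rho x)$, this part of $E$ becomes a compact set $F\subset[-\frac12,\frac12]$ with $|F|\ge\delta/3$. The Green potential
\[
Q(w):=\int_F\log\Big|\frac{1-tw}{w-t}\Big|\,dt,\qquad|w|\le1,
\]
is continuous, harmonic off $F$, and zero on the unit circle. It satisfies $Q\le\int_{-1/2}^{1/2}\log(2/|t|)\,dt<3$. For $|w|\le\frac12$ the integrand is at least $\log\frac54$, so $Q\ge3\gamma$ there. If $r$ is large, then $\log|f|\le M:=x(h(0)+3\tau\rho)$ for $|w|\le1$, and $\log|f|\le0$ on $F$. The maximum principle gives $\log|f|\le M(1-Q/3)$. Hence
\[
\log|f(z)|\le x\big(h(0)-\gamma h(0)+3\tau\rho\big)\qquad(|z-x|\le\rho x).
\]
Now fix $|\theta|\le\eta$ and put $g(z):=f(z)e^{-p_\theta z}$. For $0\le t\le\eta$ we have $\re(p_\theta e^{i(\theta+t)})\ge h(0)-\tau\rho$, and therefore
\begin{equation}\label{hole}
\log|g(xe^{i(\theta+t)})|\le-cx.
\end{equation}

Let $L$ be the constant of Lemma \ref{descent}, and suppose that $\int_0^\eta\log^+(1/\mu(\theta,\theta+t))\,dt>L$. By monotone convergence, the lemma applies to $m(t):=\mu(\theta,\theta+t)+\beta t$ for a small $\beta>0$. It yields $t^*$ and $\kappa$, which do not depend on $r$. For large $r$ we have $\log|f(z)|\le H(z)+\kappa x/2$ on $|z|\le x$. By \eqref{up} and \eqref{hole}, the subharmonic function
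\[
v(s+it):=\frac1x\log|g(xe^{-s}e^{i(\theta+t)})|-\frac\kappa2
\]
satisfies the hypotheses of the lemma. Taking $s=\log(x/r)$, we obtain $\log|g(re^{i(\theta+t^*)})|\le-\kappa r/2$ for all large $r$. This contradicts $h_g(\theta+t^*)=\varphi_\theta(t^*)\ge0$.

So the integral over $(0,\eta)$ is at most $L$ for all $|\theta|\le\eta$. The same argument for $\overline{f(\bar z)}$ bounds the integral over $(-\eta,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onepoint}]
Suppose that $f$ belongs to the set claimed to be empty. In both cases $f$ is frequently Birkhoff-universal. As in \cite{B}, we produce zeros by Rouch\'e's theorem. The set
\[
A:=\Big\{n\in\N:\max_{|z|\le1/2}|f(z+n)-(1-4z)|<\tfrac12\Big\}
\]
has lower density greater than $4\delta$ for some $\delta>0$. For $n\in A$ we have $|f(n)|>\frac12$, and $f$ has a zero in $|z-n|<\frac12$.

Choose $\beta\in\R$ with $K\cap i\R\subset\{i\beta\}$, and put $\kappa:=\delta/18$. By compactness there is a $C>0$ with $|\im p-\beta|\le\kappa+C|\re p|$ on $K$. Consequently,
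\begin{equation}\label{flat}
H(\xi+iy)\le-\beta y+\kappa|y|
\end{equation}
if $\xi\ge C|y|$ in case (1), and if $\xi\le-C|y|$ in case (2). Put $\rho:=\delta/(3C+3)$ and $\varepsilon:=\delta\rho/12$.

For large $N$, at least $\delta N$ points of $A$ lie in $[\delta N,(1-\delta)N]$. So some subinterval of length at most $\rho N$ contains at least $\delta\rho N/2$ of them. Let $n$ be one of these points. Then $f$ has at least $\delta\rho N/2$ zeros in $|z-n|\le3\rho N/e$, and Jensen's formula gives
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\log|f(n+3\rho Ne^{it})|\,dt\ge\frac{\delta\rho N}2-\log2\ge\frac{\delta\rho N}3.
\end{equation}
On the circle $|z-n|=3\rho N$ we have $|z|\le N$, $|z-N|\le N$ and
\[
C|\im z|\le\re z\le N-C|\im z|.
\]
In case (1), $\log|f(z)|\le H(z)+\varepsilon N$ on this circle for all large $N$. In case (2), fix $m\ge1/\varepsilon$. There are arbitrarily large $N$ with $\|T_1^Nf\|_{K,m}\le1$, and for these $\log|f(z)|\le H(z-N)+\varepsilon N$ on the circle. In either case \eqref{flat} bounds the mean in \eqref{jensen} by $(3\kappa\rho+\varepsilon)N=\delta\rho N/4$, a contradiction.
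\end{proof}

We turn to the construction. The next lemma is a converse to Lemma \ref{descent}. Its proof uses an integral of Schwarz--Christoffel type.

\begin{lemma}\label{cusp}
For $0<\eta\le\frac12$ and $L>0$ there are $S,C>0$ with the following property. Let $m:(0,\eta]\to(0,1]$ be non-decreasing with $\int_0^\eta\log(1/m)\,dt\le L$, and put $m(0):=0$. Then there is a continuous subharmonic function $V$ on $\C$ such that
\begin{enumerate}
\item[(1)] $V(0)=0$, and $V(s+it)=0$ for $|t|\ge\pi/2$;
\item[(2)] $V(s+it)\le C\,m(\min\{3|t|,\eta\})^2$ for $|s|\le S$;
\item[(3)] $V(\pm S+it)\le-1$ for $|t|\le\eta/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the closed sector $\Sigma:=\{|\arg P|\le3\pi/4\}\cup\{0\}$ put
\[
Z(P):=\int_0^\eta\log\Big(1+\frac P{m(t)}\Big)\,dt.
\]
There $|P+m(t)|\ge\max\{|P|,m(t)\}/\sqrt2$. Hence $Z$ is continuous on $\Sigma$ and holomorphic in its interior, with $Z(0)=0$, $|\im Z|\le3\pi\eta/4$ and
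\begin{equation}\label{reZ}
\eta\log\frac{\max\{1,|P|\}}{\sqrt2}\le\re Z(P)\le\eta\log(1+|P|)+L.
\end{equation}
The sign of $\im Z(P)$ is that of $\im P$. For distinct $P_1,P_2$ in the convex set $\Sigma\cap\{\im P\ge0\}$,
\[
\frac{Z(P_2)-Z(P_1)}{P_2-P_1}=\int_0^\eta\!\!\int_0^1\frac{du\,dt}{P_1+u(P_2-P_1)+m(t)}\ne0,
\]
since the integrand has its argument in $[-3\pi/4,0]$. By symmetry, $Z$ is injective on $\Sigma$. By \eqref{reZ}, it is a homeomorphism onto a closed set, and the boundary of this set lies in $Z(\partial\Sigma)$.

Define $v(Z(P)):=-\re P^2$ for $P\in\Sigma$, and $v:=0$ off $Z(\Sigma)$. Since $\re P^2=0$ on $\partial\Sigma$, the function $v$ is continuous. It is harmonic off $Z(\partial\Sigma)$. At every non-zero point of $Z(\partial\Sigma)$ it vanishes and is non-negative nearby. So $v$ is subharmonic on $\C\setminus\{0\}$ and, being continuous, on $\C$.

Put $S:=L+\eta\log11$. Suppose that $\zeta=s+it=Z(P)$ with $s\le S$ and $v(\zeta)>0$. Then $|\arg P|>\pi/4$, so $t\neq0$. Whenever $m(u)\le|P|$, we have $|\arg(P+m(u))|\ge\frac12|\arg P|>\pi/8$. Thus
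\[
|t|\ge\frac\pi8\,\big|\{u\in(0,\eta]:m(u)\le|P|\}\big|.
\]
If $3|t|\le\eta$, this forces $|P|<m(3|t|)$, because $3\pi/8>1$. If $3|t|>\eta$, we use instead $|P|^2\le2e^{2S/\eta}$ from \eqref{reZ}, together with $m(\eta)\ge e^{-L/\eta}$. As $v(\zeta)\le|P|^2$, we obtain
\[
v(s+it)\le2e^{2(S+L)/\eta}\,m(\min\{3|t|,\eta\})^2\qquad(s\le S).
\]

Next, let $Z(P)$ lie on the segment $J:=\{S+it:|t|\le\eta/4\}$. Then $|P|\ge10$ by \eqref{reZ}, so $|\arg(P+m(u))-\arg P|\le0.11$ for all $u$. Hence $|\arg P|\le0.36<\pi/8$. In particular, $J$ misses $Z(\partial\Sigma)$. Since $S\in Z([0,\infty))$, it follows that $J\subset Z(\Sigma)$, and $v\le-100\cos(\pi/4)\le-1$ on $J$. Finally, $v=0$ on $\{\re\zeta\le-S\}$ by \eqref{reZ}. The function $V(\zeta):=v(\zeta)+v(-\zeta)$ therefore has all the required properties.
\end{proof}

We say that a function $U\le H$ \emph{touches $H$ in all directions} if for each $\theta$ there are points $z_j\to\infty$ with $z_j/|z_j|\to e^{i\theta}$ and $U(z_j)=H(z_j)$.

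\begin{lemma}\label{weight}
Let $K$ satisfy condition (b) of Theorem \ref{main}. Then there are a subharmonic $U\le H$ on $\C$ that touches $H$ in all directions, and numbers $\lambda>4$, $c>0$, $0<2\rho'<\rho<\frac12$, such that for $R_k:=\lambda^k$, $k\in\N$,
\begin{enumerate}
\item[(1)] $H\ge cR_k$ on $D_k:=\{|z-R_k|\le\rho R_k\}$;
\item[(2)] $U\ge cR_k$ for $\rho R_k/2\le|z-R_k|\le\rho R_k$;
\item[(3)] $U\le-R_k$ for $|z-R_k|\le\rho'R_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\eta\le\frac12$ in (L). For $|\theta|\le\eta/8$ put
\[
m_\theta(t):=\min\{1,\varphi_\theta(t/3),\varphi_\theta(-t/3)\}^{1/2},\qquad0<t\le\eta.
\]
By \eqref{low} and (L), these functions satisfy the hypothesis of Lemma \ref{cusp} with one common $L$. We obtain functions $V_\theta$ with common constants $S$ and $C$. Put $\varepsilon:=e^{-S}/C$ and
\[
W_\theta(z):=\re(p_\theta z)+\varepsilon V_\theta\big(\log(ze^{-i\theta})\big),
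\]
with the principal branch of the logarithm. By Lemma \ref{cusp}(1), $W_\theta$ is continuous and subharmonic on $\C\setminus\{0\}$. For $z=e^{s+i(\theta+t)}$ with $|s|\le S$ and $|t|\le\pi$, the second summand is at most $e^{-S}\varphi_\theta(t)\le H(z)-\re(p_\theta z)$. Together with Lemma \ref{cusp}(3), this gives
\begin{equation}\label{W}
\begin{gathered}
W_\theta\le H\ \text{ for }e^{-S}\le|z|\le e^S,\qquad W_\theta(e^{i\theta})=H(e^{i\theta}),\\
W_\theta\le H-\varepsilon\ \text{ for }|z|=e^{\pm S},\ |\arg z|\le\eta/8.
\end{gathered}
\end{equation}

Next we lower $H$ slightly near the positive axis. Let $M$ be the compact set of all $p\in K$ with $\re(pe^{i\theta})=h(\theta)$ for some $\theta$ with $\eta/8\le|\theta|\le\pi$. No $p\in M$ has real part $h(0)$. Otherwise, if $|\theta|<\pi$, convexity would give $H(z)=\re(pz)$ between the rays of argument $0$ and $\theta$, so that $\mu(0,\theta)=0$. If $|\theta|=\pi$, then $K$ would lie on a vertical line. Remark \ref{examples} excludes both cases.

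As $\tau\downarrow0$, the sets $K_\tau:=K\cap\{\re p\le h(0)-\tau\}$ eventually contain $M$, and they converge to $K$ in the Hausdorff metric. So we can fix $\tau\in(0,h(0))$ such that
\[
H_{K_\tau}(z)=H(z)\ \text{ for }|\arg z|\ge\eta/8,\qquad H(z)-H_{K_\tau}(z)\le\varepsilon e^{-S}|z|\ \text{ on }\C.
\]
Choose a closed disc, with centre $b$ and radius $\sigma>0$, inside $K\setminus K_\tau$, and put
\[
H_0(z):=\max\{H_{K_\tau}(z),\ \re(bz)+\sigma|z|\}.
\]
Then $H_0\le H$ is subharmonic and positively homogeneous, and \eqref{W} yields
\begin{equation}\label{glue}
W_\theta\le H_0\qquad\text{on the circles }|z|=e^{\pm S}.
\end{equation}

There are $\rho\in(0,\frac12)$ and $c>0$ such that $H_0(z)=\re(bz)+\sigma|z|\ge2c$ for $|z-1|\le\rho$. This gives (1), and $\Delta H_0\ge\sigma/2$ in the interior of this disc. Take a smooth $\chi:\C\to[0,1]$ with support in $|z-1|<\rho$ that equals $1$ for $|z-1|\le\rho/2$. For small $\delta>0$, the function
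\[
H_1(z):=H_0(z)+\delta\,\chi(z)\log|z-1|\le H_0(z)
\]
is subharmonic and is at least $c$ for $\rho/2\le|z-1|\le\rho$. It is at most $-1$ on some disc $|z-1|\le\rho'$ with $\rho'<\rho/2$.

Put $\lambda:=4e^{2S}$ and $r_k:=2e^SR_k$. The annuli
\[
A_k:=\{e^{-S}r_k\le|z|\le e^Sr_k\}=\{2R_k\le|z|\le R_{k+1}/2\}
\]
and the discs $D_k$ are pairwise disjoint. Choose a dense sequence $(\theta_k)$ in $[-\eta/8,\eta/8]$ and define
\[
U(z):=\begin{cases}\max\{H_0(z),\,r_kW_{\theta_k}(z/r_k)\},&z\in A_k,\\ R_kH_1(z/R_k),&z\in D_k,\\ H_0(z),&\text{otherwise.}\end{cases}
\]
By \eqref{glue}, $U$ is subharmonic. It satisfies $U\le H$, (2) and (3). It equals $H$ at the points $r_ke^{i\theta_k}$ and at all points $r_ke^{i\theta}$ with $\eta/8\le|\theta|\le\pi$. So it touches $H$ in all directions.
\end{proof}

\begin{lemma}\label{exact}
Let $U\le H$ be subharmonic on $\C$ and touch $H$ in all directions. Then there is a $G$ of exponential type with $K(G)=K$ and
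\[
\log|G(z)|\le\max_{|\zeta-z|\le1}U(\zeta)+O(\log|z|)\qquad(z\to\infty).
\]
Moreover, for each $f_0\in\Exp(K)$ there is a $\gamma\in\C$ with $K(f_0+\gamma G)=K$.
\end{lemma}

\begin{proof}
Take $G$ from Yulmukhametov's theorem. For large $|z|$, some circle about $z$ of radius at most $1$ avoids the exceptional discs. The maximum principle for $\log|G|$ on this circle gives the stated bound, and hence $K(G)\subset K$. The maximum principle for $U$ gives a point $\zeta$ with $|\zeta-z|\le1$ and $\log|G(\zeta)|\ge U(z)-O(\log|z|)$. We apply this at the touching points. Since $\log|G(\zeta)|\le H_{K(G)}(\zeta)+o(|\zeta|)$, we get $K(G)=K$.

For fixed $\theta$, at most one $\gamma$ satisfies $h_{f_0+\gamma G}(\theta)<h(\theta)$, since two such values would give $h_G(\theta)<h(\theta)$. Choose a $\gamma$ that is not exceptional for any rational $\theta$. The assertion follows from the continuity of indicator functions.
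\end{proof}

We can now prove the theorems of the first section.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be frequently Birkhoff-universal with $K(f)=K$. If $H(1)\le0$, then Theorem \ref{onepoint}(1) gives (a). If $H(1)>0$, note that $|f|<1$ on $[n,n+1]$ for all $n$ in a set of positive lower density. So Theorem \ref{necessary} gives (b).

Conversely, assume (a). Theorem \ref{along} with $B=\N$ provides a frequently Birkhoff-universal $f_0\in\Exp(K)$. Apply Lemma \ref{exact} with $U=H$. As $K(G)$ is not a single point, $G$ has infinitely many zeros, by Hadamard's factorisation theorem. Dividing out finitely many of them leaves the diagram unchanged, and we may thus assume $|G(z)|\le Ce^{H(z)}/(1+|z|)$. Since $H(z+n)\le H(z)+nH(1)=H(z)$, we have $T_1^nG\to0$ in $H(\C)$. Hence $f_0+\gamma G$ is frequently Birkhoff-universal for every $\gamma$. By the last step in the proof of Lemma \ref{exact}, its diagram is $K$ for a suitable $\gamma$.

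Now assume (b), and take the data of Lemma \ref{weight} and the function $\chi$ from its proof. The set
\[
B:=\N\cap\bigcup_{k}\,[R_k,(1+\rho'/2)R_k]
\]
has positive lower density, because $(R_k)$ is geometric. Apply Theorem \ref{along} with the segment $[-ic/8,ic/8]$ in place of both $I$ and $K$. We obtain an entire $g$ such that
\begin{equation}\label{g}
\{n\in B:T_1^ng\in V\}\ \text{ has positive lower density}
\end{equation}
for every non-empty open $V\subset H(\C)$. It satisfies $|g(z)|\le Ce^{c|z|/4}$, so $|g|\le Ce^{cR_k/2}$ on $D_k$.

Put $\Phi(z):=\sum_k\chi(z/R_k)$. The function $\bar\partial\Phi$ is bounded and is supported in the rings of Lemma \ref{weight}(2). Therefore
\[
\int|g\,\bar\partial\Phi|^2e^{-2U}\,dA\le C'\sum_kR_k^2e^{-cR_k}<\infty.
\]
H\"ormander's theorem gives a solution of $\bar\partial u=g\,\bar\partial\Phi$ with
\begin{equation}\label{L2}
\int|u|^2e^{-2U}(1+|z|^2)^{-2}\,dA<\infty.
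\end{equation}
Then $f_0:=\Phi g-u$ is entire. We have $U\le H$, and $\Phi g\,e^{-H}$ is bounded by Lemma \ref{weight}(1). Hence $\int|f_0|^2e^{-2H}(1+|z|^2)^{-2}\,dA<\infty$. The mean value inequality on discs of radius $1$ and the Lipschitz continuity of $H$ show that $f_0\in\Exp(K)$.

On $|z-R_k|\le\rho'R_k$ we have $u=g-f_0$, so $u$ is holomorphic there, and $U\le-R_k$. By \eqref{L2} and the mean value inequality,
\[
|f_0(z)-g(z)|=O(R_k^2e^{-R_k})\qquad(|z-R_k|\le\rho'R_k-1).
\]
Take $G$ and $\gamma$ from Lemma \ref{exact} and put $f:=f_0+\gamma G$, so that $K(f)=K$. On the same discs, $\log|G|\le-R_k+O(\log R_k)$. It follows that $T_1^n(f-g)\to0$ in $H(\C)$ as $n\to\infty$ in $B$. By \eqref{g}, $f$ is frequently Birkhoff-universal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
This is Theorem \ref{along} with $B=\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
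If $K$ contains two points of $i\R$, then both sets are non-empty by Theorem \ref{real}. If $K$ has an interior point with positive real part, then it contains a disc satisfying (b), and Theorem \ref{main} shows that the set in (2) is non-empty.

Conversely, let $f\in\Exp(K)$ be frequently Birkhoff-universal. Then $K(f)\subset K$ satisfies (a) or (b). In case (a), $K$ contains two points of $i\R$. In case (b), $K(f)$ has interior points by Remark \ref{examples}. They are dense in $K(f)$, so one of them has positive real part. This proves (2).

Finally, suppose that $K$ has at most one point on $i\R$. If $K$ lies in one of the two closed half-planes, then $\FHC(T_1,\Exp(K))=\emptyset$ by Theorem \ref{onepoint}. Otherwise $K$ has points on both sides of $i\R$. Then $K$ has no interior points, for its interior would have to meet $i\R$ in a segment. So (2) shows that $\FHC(T_1,\Exp(K))$ is empty in this case too.
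\end{proof}

\end{document}
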